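\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Theorem}{Theorem}
\newtheorem*{Question}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\fr}[1]{\langle #1\rangle}

\begin{document}

\title{Alternate bases with the same invariant measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of alternate bases of period two that have the same absolutely continuous invariant measure. Dajani and Langeveld found a rational family of such pairs and conjectured that there are no others. We show that exactly two more families occur, one quadratic and one cubic. For an arbitrary period $p$, we prove that a coincidence forces the invariant densities to have finitely many jumps and the bases to be algebraic, and we construct coincidences of degree $p+1$.
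\end{abstract}

\maketitle

\section{Introduction}

Let $\fr{x}$ denote the fractional part of $x$, and for $\beta>1$ let $T_\beta(x)=\fr{\beta x}$. By the work of R\'enyi \cite{Renyi} and Parry \cite{Parry}, the map $T_\beta$ of $[0,1)$ preserves exactly one absolutely continuous probability measure, whose density is given by a series over the orbit of $1$. Bertrand-Mathis \cite{BM}, and later Hochman and Shmerkin \cite{HS}, considered the problem of deciding when two bases share this measure. For non-integers $\beta<\gamma$, this happens precisely when
\begin{equation}\label{eq:one}
\gamma=\beta+1\quad\text{and}\quad \beta^2=n\beta+\ell\quad\text{for some integers } 1\le \ell\le n .
\end{equation}
This is the theorem of Huang and Wang \cite{HW}; it had been obtained earlier by Brown and Yin, see the introduction of \cite{DPS}. The same problem is treated in \cite{HLS} for negative bases and in \cite{DPS} for the maps $x\mapsto\fr{\beta x+\alpha}$.

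An \emph{alternate base} of period $p$ is a tuple $\bb=(\beta_0,\dots,\beta_{p-1})$ of real numbers greater than $1$, which are used cyclically as bases \cite{CC}. Its greedy expansions are generated by the map
$$K_{\bb}(i,x)=\big(i+1,\,T_{\beta_i}(x)\big),\qquad (i,x)\in \Z/p\Z\times[0,1).$$
Charlier, Cisternino and Dajani \cite[Theorem 14]{CCD} proved that every finite composition of maps $T_\beta$ has a unique absolutely continuous invariant probability measure, and that its density is bounded and non-increasing. Let $f_i$ be this density for $T_{\beta_{i+p-1}}\circ\dots\circ T_{\beta_i}$, with indices taken modulo $p$. The absolutely continuous invariant probability measure $\mu_{\bb}$ of $K_{\bb}$ has density $f_i/p$ on $\{i\}\times[0,1)$.

Dajani and Langeveld \cite{DL} solved the coincidence problem in period two when the second entries of both bases are integers.

\begin{Theorem}\cite[Theorem 1.2]{DL}
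Let $\beta,\gamma>1$ be non-integers, let $m,n\ge2$ be integers, and suppose that $(\beta,m)\ne(\gamma,n)$. Then $\mu_{(\beta,m)}=\mu_{(\gamma,n)}$ if and only if $\beta=\gamma$ is a rational number whose denominator divides $m$ and $n$.
\end{Theorem}

Their proof uses the identity $T_n\circ T_\beta=T_{n\beta}$ to bring in \eqref{eq:one}. No such identity is available for general bases, and the following question was left open.

\begin{Question}
Which alternate bases of period two have the same invariant measure?
\end{Question}

They conjectured that their theorem accounts for all coincidences \cite[Conjecture 1]{DL}. One has to add at least the examples inherited from period one, since under \eqref{eq:one} the four bases in $\{\beta,\beta+1\}^2$ have the same measure. We shall see that the conjecture fails even after this correction, and we give the complete list.

Let $a,b,d>1$ with $b\ne d$. We call the triple $(a;b,d)$ \emph{exceptional} if, after possibly exchanging $b$ and $d$, it is of one of the following types.
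\begin{enumerate}
\item[(I)] The numbers $b$, $d$, $ab$ and $ad$ are integers.
\item[(II)] There are a quadratic algebraic integer $\theta$ with conjugate $\theta'\in(-2,1)$ and a positive divisor $k$ of $\theta\theta'$ such that
$$a=\frac{\theta}{k},\qquad b,d\in\big\{k\lfloor a\rfloor-\theta',\ k\lceil a\rceil-\theta',\ k\big\},$$
where the value $k$ is allowed only if $\theta'>-1$.
\item[(III)] There are integers $1\le\ell\le n<m$ such that
$$b=m+\frac{\ell}{\theta},\qquad a=\frac{\theta}{b},\qquad d=b+\frac1a,$$
where $\theta$ is the positive root of $X^3-(m+n)X^2-(m+2\ell)X-\ell$.
\end{enumerate}

\begin{theorem}\label{thm:two}
Two alternate bases $(\beta_0,\beta_1)$ and $(\gamma_0,\gamma_1)$ have the same invariant measure if and only if both of the following conditions hold:
\begin{enumerate}
\item[(i)] $\beta_1=\gamma_1$, or the triple $(\beta_0;\beta_1,\gamma_1)$ is exceptional;
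\item[(ii)] $\beta_0=\gamma_0$, or the triple $(\beta_1;\beta_0,\gamma_0)$ is exceptional.
\end{enumerate}
If $(a;b,d)$ is of type {\rm(I)}, {\rm(II)} or {\rm(III)}, then the density $f_0$ of the base $(a,b)$ has respectively $0$, $1$ or $2$ jumps in $(0,1)$.
\end{theorem}

For instance, type (II) with $\theta=\sqrt2$, $k=1$ and type (III) with $(\ell,n,m)=(1,1,2)$ give
$$\mu_{(\sqrt2,\,1+\sqrt2)}=\mu_{(\sqrt2,\,2+\sqrt2)}\qquad\text{and}\qquad \mu_{(a,\,a^2-1)}=\mu_{(a,\,a+1)}\quad\text{for } a=2\cos\frac\pi7 .$$
The polynomial in (III) is negative at $-1$ and at $0$, and positive at $-1/2$. It therefore has two roots in $(-1,0)$, and $\theta$ is a Pisot number of degree $3$. In particular, $a$ is irrational in both types (II) and (III).

Our second result holds in every period. It shows that an alternate base with a transcendental entry is determined by its measure.

\begin{theorem}\label{thm:all}
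Let $\bb\ne\bg$ be alternate bases of period $p$ with $\mu_{\bb}=\mu_{\bg}$. Then every $f_i$ is a step function with finitely many jumps, the product $B=\beta_0\cdots\beta_{p-1}$ is an algebraic integer, and all entries of $\bb$ and $\bg$ lie in $\Q(B)$. For every $p\ge1$ there is such a pair for which $B$ has degree $p+1$.
\end{theorem}

Following Huang and Wang \cite{HW}, we normalize the density at $1$ and compare the positions and sizes of its jumps. As in \cite{DPS}, we also subtract the balance equations that the jumps satisfy for the two maps. Here the jumps come from $p$ orbits, which may merge and whose weights are not known in advance. We control them by inequalities that involve the digits as well as the jumps.

We record two consequences in period two.

\begin{corollary}
If two distinct alternate bases of period two have the same invariant measure, then their entries lie in a number field of degree at most $3$. If one of the two bases has rational entries, then only triples of type {\rm(I)} occur.
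\end{corollary}

\begin{proof}
By Theorem \ref{thm:two}, the entries of the first base belong to an exceptional triple, so their product has degree at most $3$. The first assertion now follows from Theorem \ref{thm:all}. The second holds because $a$ is irrational in types (II) and (III).
\end{proof}

\begin{corollary}
If neither $f_0$ nor $f_1$ is constant, then at most four alternate bases of period two have the measure $\mu_{(\beta_0,\beta_1)}$. This bound is attained.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:two}, these bases form a product $C_0\times C_1$. Fix $a\in C_0$. The triples $(a;b,d)$ with $b<d$ in $C_1$ are either all of type (II) or all of type (III). In type (III) we have $d-b=1/a$, so $\#C_1\le2$. In type (II), at most one of $b,d$ is an integer. If neither is, then $b=k\lfloor a\rfloor-\theta'$ and $d=b+k$, which gives $b\fr a\in\Z$ and $d\fr a\notin\Z$. Hence $C_1$ contains at most two non-integers and at most one integer.

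If $C_1$ contains an integer, then $\#C_0=1$, since no triple of type (II) or (III) begins with an integer. The same statements hold with $C_0$ and $C_1$ exchanged, so $\#C_0\cdot\#C_1\le4$. Equality holds for the examples coming from \eqref{eq:one}.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}

Throughout, $\N=\{1,2,\dots\}$ and congruences are modulo $1$. We allow an arbitrary period in the steps that are also needed for Theorem \ref{thm:all}.

Let $L_\beta$ be the transfer operator of $T_\beta$ with respect to Lebesgue measure. For $t\in[0,1]$ let $\chi_t$ be the indicator function of $[0,t)$, so that $\chi_0=0$. Then
\begin{equation}\label{eq:transfer}
\beta L_\beta\chi_t=\lfloor\beta t\rfloor\chi_1+\chi_{\fr{\beta t}} .
\end{equation}
By the uniqueness theorem quoted above, $(f_0,\dots,f_{p-1})$ is the only tuple of probability densities satisfying $L_{\beta_i}f_i=f_{i+1}$ for all $i\in\Z/p\Z$. This allows us to change one entry at a time.

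\begin{lemma}\label{lem:product}
Let $\bb,\bg$ have period $p$, and let $\bb^{(i)}$ be obtained from $\bb$ by replacing $\beta_i$ with $\gamma_i$. Then $\mu_{\bb}=\mu_{\bg}$ if and only if $\mu_{\bb}=\mu_{\bb^{(i)}}$ for every $i$.
\end{lemma}

\begin{proof}
Both conditions say that the densities of $\bb$ satisfy $L_{\gamma_i}f_i=f_{i+1}$ for every $i$.
\end{proof}

A cyclic permutation of the entries permutes the densities in the same way. It therefore suffices to compare bases of the form
\begin{equation}\label{eq:pair}
(a_1,\dots,a_{p-1},b)\qquad\text{and}\qquad(a_1,\dots,a_{p-1},d),\qquad b<d .
\end{equation}
Put $U=T_{a_{p-1}}\circ\dots\circ T_{a_1}$. The two bases have the same measure exactly when $T_b\circ U$ and $T_d\circ U$ have a common invariant density.

We begin with sufficiency. Transfer operators preserve integrals, so to prove that a function is invariant it is enough to check this up to an additive constant. Type (III) is the case $p=2$ of the following construction, and \eqref{eq:one} is the case $p=1$.

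\begin{proposition}\label{prop:family}
Let $\ell,n_1,\dots,n_p\in\N$ satisfy $\ell\le n_i$ for all $i$ and $n_i<n_1$ for $i\ge2$. Let $\theta$ be the positive root of
\begin{equation}\label{eq:poly}
X^{p+1}-\sum_{i=1}^p n_iX^i(X+1)^{p-i}-\ell\big((X+1)^p-X^p\big).
\end{equation}
Put $y=\ell/\theta$ and $z_0=0$, and define $z_1,\dots,z_p$ by $\theta z_i=(\theta+1)z_{i-1}+n_i+y$. Then the bases \eqref{eq:pair} with
$$a_j=z_{p-j+1}/z_{p-j},\qquad b=\theta z_1,\qquad d=(\theta+1)z_1$$
have the same invariant measure, and $f_0$ has exactly $p$ jumps.
\end{proposition}

\begin{proof}
The coefficients of \eqref{eq:poly} change sign once, so $\theta$ is well defined. Solving the recursion gives
$$\theta^{p+1}z_p=\sum_{i=1}^p(n_i\theta+\ell)\theta^{i-1}(\theta+1)^{p-i}=\theta^{p+1},$$
so $z_p=1$. Put $\lambda_i=z_i-z_{i-1}$ and $y_i=z_{i-1}+y$. Then $\theta\lambda_i=n_i+y_i>0$. Hence $0=z_0<\dots<z_p=1$, and the assumptions give $y<\lambda_i\le\lambda_1$ for all $i$. In particular $y_i\in(z_{i-1},z_i)$, and all the $a_j$, as well as $b=n_1+y$, are greater than $1$.

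We claim that $U(x)=(x-z_{i-1})/z_1$ on $[z_{i-1},z_i)$. Since $a_1\cdots a_j=1/z_{p-j}$, the first $p-i$ maps send $x$ to $x/z_i$. This proves the claim for $i=1$. For $i\ge2$, the next map gives $(x-z_{i-1})/z_{i-1}$, and no further reduction modulo $1$ occurs because $x-z_{i-1}<z_1$.

Thus $T_b\circ U$ and $T_d\circ U$ are given on $[z_{i-1},z_i)$ by $x\mapsto\fr{\gamma(x-z_{i-1})}$, with $\gamma=\theta$ and $\gamma=\theta+1$ respectively. Put
$$w_i=(1+1/\theta)^{p-i}\quad(0\le i\le p),\qquad h=\chi_1+\sum_{i=1}^p\frac{w_i}{\theta}\chi_{y_i}.$$
As $w_i/\theta=w_{i-1}-w_i$, the function $h$ equals $w_{i-1}$ on $[z_{i-1},y_i)$ and $w_i$ on $[y_i,z_i)$. Up to a constant, its image under the transfer operator is therefore
$$\frac1\gamma\bigg(\sum_{i=1}^p w_i\chi_{\fr{\gamma\lambda_i}}+(w_0-1)\chi_{\fr{\gamma y}}\bigg).$$
For $\gamma=\theta$ we have $\fr{\gamma\lambda_i}=y_i$ and $\fr{\gamma y}=0$, so the coefficient of $\chi_{y_i}$ is $w_i/\theta$. For $\gamma=\theta+1$ we have $\fr{\gamma\lambda_i}=y_{i+1}$ when $i<p$, and $\fr{\gamma\lambda_p}=\fr{\gamma y}=y_1$. The coefficient of $\chi_{y_i}$ is then $w_{i-1}/(\theta+1)=w_i/\theta$. So $h$ is invariant under both maps.
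\end{proof}

\begin{proposition}\label{prop:suff}
If $(a;b,d)$ is exceptional, then $\mu_{(a,b)}=\mu_{(a,d)}$, and $f_0$ has the number of jumps stated in Theorem \ref{thm:two}.
\end{proposition}

\begin{proof}
In type (I), the maps $T_b\circ T_a=T_{ab}$ and $T_d\circ T_a=T_{ad}$ preserve Lebesgue measure. For type (III), apply Proposition \ref{prop:family} with $(n_1,n_2)=(m,n)$.

Consider type (II), and put
$$\varepsilon=\lceil\theta'\rceil\in\{-1,0,1\},\qquad x=\fr\theta=\varepsilon-\theta',\qquad s=\frac1{\theta-\varepsilon},\qquad h=\chi_1+s\chi_x .$$
Write $A=\lfloor a\rfloor$, $u=\fr a$ and $N=-\theta\theta'/k\in\Z$. Let $\kappa=1$ if $\varepsilon=-1$, and $\kappa=0$ otherwise. From $ax=\varepsilon a+N$ we get $\lfloor ax\rfloor=N+\varepsilon A-\kappa$ and $v:=\fr{ax}=\varepsilon u+\kappa$. By \eqref{eq:transfer},
$$aL_ah=r\chi_1+\chi_u+s\chi_v,\qquad r=A+s\lfloor ax\rfloor=s(A\theta+N-\kappa).$$

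Let $\beta=k(A+j)-\theta'$ with $j\in\{0,1\}$. Then $a\beta=(A+j)\theta+N$ and
$$\beta\equiv x,\qquad \beta u=a\beta-A\beta\equiv jx,\qquad \beta v\equiv(\varepsilon j+\kappa)x,$$
where $\varepsilon j+\kappa\in\{0,1\}$. Up to a constant, $a\beta L_\beta L_ah$ is therefore a multiple of $\chi_x$, with coefficient
$$r+j+(\varepsilon j+\kappa)s=s\big(A\theta+N+j(\theta-\varepsilon)+\varepsilon j\big)=a\beta s .$$
Next let $\beta=k$ and $\theta'>-1$. Then $\varepsilon\in\{0,1\}$, $ku\equiv x$ and $kv\equiv\varepsilon x$, so the coefficient is $1+\varepsilon s=\theta s=a\beta s$. In all cases $L_\beta L_ah=h$.
\end{proof}

We turn to necessity. We first describe the jumps of $f_0$ and show that a coincidence leaves only finitely many of them. In period two, a density with at most one jump leads to type (I) or (II). We then show that there is at most one jump if either of the two relevant orbits falls on $0$ at its first step, and that the remaining case gives type (III).

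Fix a base $(a_1,\dots,a_{p-1},b)$ and put $B=a_1\cdots a_{p-1}b$. Since $f_i$ is bounded and non-increasing, there is a unique finite measure $\tau_i$ on $(0,1]$ with $f_i(x)=\tau_i((x,1])$ almost everywhere. We set $T_\beta(1)=\fr\beta$. Writing $\beta_0,\dots,\beta_{p-1}$ for the entries of the base, we obtain from \eqref{eq:transfer}
\begin{equation}\label{eq:tau}
\beta_i\tau_{i+1}=(T_{\beta_i})_*\tau_i\ \text{ on }(0,1),\qquad \beta_i\tau_{i+1}(\{1\})=\int\lfloor\beta_it\rfloor\,\mathrm d\tau_i(t)\ \ge\ \tau_i(\{1\}).
\end{equation}
If $\tau_0(\{1\})$ were zero, then all $\tau_i(\{1\})$ would vanish, and the total mass would shrink by a factor of at least $B$ around the cycle. This is impossible. We multiply all the $\tau_i$ by one constant so that $\tau_0(\{1\})=1$, and put $h(x)=\tau_0((x,1])$.

Introduce symbols $e_0,\dots,e_{p-1}$, where $e_j$ stands for the endpoint $1$ at level $j$. On the disjoint union $[0,1)\sqcup\{e_0,\dots,e_{p-1}\}$, let $\sigma$ be the measure that equals $\tau_0$ on $(0,1)$, vanishes at $0$, and has masses
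$$\sigma(e_j)=a_1\cdots a_j\,\tau_j(\{1\}).$$
On the same set define
$$\pi(x)=U(x),\qquad \pi(e_j)=T_{a_{p-1}}\circ\dots\circ T_{a_{j+1}}(1),\qquad F(t)=\fr{b\pi(t)} .$$
In particular $\pi(e_{p-1})=1$. Finally, let
$$P=\big\{F^n(e_j): n\ge1,\ 0\le j<p\big\}\setminus\{0\},\qquad \Omega=P\cup\{e_0,\dots,e_{p-1}\}.$$
Preimages under $F$ will be taken in $\Omega$. The next proposition is the version of Parry's formula that we need; more general formulas can be found in \cite{Gora}.

\begin{proposition}\label{prop:jumps}
We have $\sigma(e_j)\ge\sigma(e_0)=1$ for all $j$. On $(0,1)$ the measure $\sigma$ is purely atomic, its set of atoms is $P$, and
\begin{equation}\label{eq:series}
\sigma(y)=\sum_{j=0}^{p-1}\ \sum_{n\ge1:\,F^n(e_j)=y}\sigma(e_j)B^{-n}\qquad(y\in P).
\end{equation}
Moreover,
\begin{equation}\label{eq:balance}
B\sigma(y)=\sigma\big(F^{-1}(y)\big)\quad(y\in P),\qquad B=\sum_{t\in\Omega}\sigma(t)\lfloor b\pi(t)\rfloor .
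\end{equation}
\end{proposition}

\begin{proof}
The inequality in \eqref{eq:tau} gives $\sigma(e_{j+1})\ge\sigma(e_j)$. Applying \eqref{eq:tau} successively to $a_1,\dots,a_{p-1}$, we find that $a_1\cdots a_{p-1}\tau_{p-1}=\pi_*\sigma$ on $(0,1]$. One more application gives $B\sigma=F_*\sigma$ on $(0,1)$ and $B=\int\lfloor b\pi\rfloor\,\mathrm d\sigma$. Iterating the first identity $n$ times, and using $F(0)=0$, produces the terms of \eqref{eq:series} up to order $n$ and a remainder of mass at most $B^{-n}\sigma((0,1))$. The assertions follow on letting $n\to\infty$.
\end{proof}

For the rest of this section, suppose that the two bases \eqref{eq:pair} have the same invariant measure. They then have the same $h$, $\sigma$ and $\pi$, and hence the same $P$ and $\Omega$. Put
$$D=a_1\cdots a_{p-1}d,\qquad G(t)=\fr{d\pi(t)},\qquad \eta=D-B>0,\qquad M=\sigma(P).$$
Proposition \ref{prop:jumps} also holds with $(d,D,G)$ in place of $(b,B,F)$. Summing the first identity of \eqref{eq:balance} over $P$ gives $BM=\sigma(\Omega)-\sigma(F^{-1}(0))$, and likewise for $G$. Consequently,
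\begin{equation}\label{eq:mass}
DM\le\sigma(\Omega),\qquad \eta M=\sigma\big(F^{-1}(0)\big)-\sigma\big(G^{-1}(0)\big).
\end{equation}

\begin{proposition}\label{prop:finite}
The set $P$ is finite.
\end{proposition}

\begin{proof}
Let $Z=\{t\in\Omega: b\pi(t)\in\N\}$. The points with $\pi(t)=0$ cancel in \eqref{eq:mass}, so $\eta M\le\sigma(Z)$. We have $\lfloor b\pi(t)\rfloor\ge1$ on $Z$. For $t=e_{p-1}$ this digit is $\lfloor b\rfloor$, which is at least $1$, and at least $2$ if $e_{p-1}\in Z$. By \eqref{eq:balance} it follows that $\sigma(Z)<B$. With $\rho=D/B$, we obtain
\begin{equation}\label{eq:upper}
(\rho-1)M<1 .
\end{equation}

Suppose that $P$ is infinite. Divide the $e_j$ with infinite $F$-orbit into classes, two of them being in the same class if their orbits meet. For a class $C$, let $P_C\subset P$ be the union of its orbits. The sets $P_C$ are disjoint and cover all but finitely many points of $P$. By \eqref{eq:series},
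\begin{equation}\label{eq:classmass}
\sigma(P_C)=\frac{\sigma(C)}{B-1}.
\end{equation}
Choose a point $z$ common to all orbits of $C$, say $z=F^{n_e}(e)$ for $e\in C$, and put $n_*=\min_{e\in C}n_e$. An infinite orbit has no repetitions, so
$$\sigma(F^n(z))=v_CB^{-n-n_*}\quad(n\ge0),\qquad\text{where}\quad v_C=\sum_{e\in C}\sigma(e)B^{n_*-n_e}\in[1,\sigma(C)].$$
The points $F^n(z)$ exhaust $P_C$ up to a finite set. Hence, in some interval $(0,\varepsilon)$, the set $\{\sigma(y):y\in P\}$ agrees with
$$V=\bigcup_C\big\{v_CB^n:n\in\Z\big\}.$$
The same argument for $G$ shows that near $0$ it also agrees with a set invariant under multiplication by $D$. Thus for $v\in V$ and large $n$ we have $DB^{-n}v\in V$, and so $\rho V\subset V$.

Let $u_1<\dots<u_m$ be the elements of $V\cap[1,B)$. The next element of $V$ is $u_{m+1}=Bu_1$. As $\rho u_i$ is an element of $V$ larger than $u_i$, we have $u_{i+1}\le\rho u_i$. Each $u_i$ has the form $v_CB^{-n}$ with $n\ge0$, and different $i$ require different classes $C$. Together with \eqref{eq:classmass}, this gives
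$$B-1\le\sum_{i=1}^m(u_{i+1}-u_i)\le(\rho-1)\sum_{i=1}^mu_i\le(\rho-1)\sum_C\sigma(C)\le(\rho-1)(B-1)M,$$
contrary to \eqref{eq:upper}.
\end{proof}

From now on $p=2$. Write $a=a_1$ and $u=\fr a$. Then $B=ab$, $D=ad$, $\eta=a(d-b)$, and $\pi(x)=\fr{ax}$ for $x\in P$. For the two symbols we have
\begin{equation}\label{eq:r}
\pi(e_0)=u,\quad\sigma(e_0)=1,\qquad \pi(e_1)=1,\quad r:=\sigma(e_1)=\lfloor a\rfloor+\sum_{x\in P}\sigma(x)\lfloor ax\rfloor .
\end{equation}

\begin{proposition}\label{prop:small}
If $\#P\le1$, then $(a;b,d)$ is of type {\rm(I)} or {\rm(II)}.
\end{proposition}

\begin{proof}
If $P$ is empty, then $b$, $d$, $bu$ and $du$ are integers, which is type (I).

Let $P=\{x\}$, and put $s=\sigma(x)$ and $v=\fr{ax}$. By Proposition \ref{prop:jumps}, for each $\beta\in\{b,d\}$ there are $i_\beta,j_\beta,\varepsilon_\beta\in\{0,1\}$ with
\begin{equation}\label{eq:onejump}
\beta\equiv i_\beta x,\qquad\beta u\equiv j_\beta x,\qquad\beta v\equiv\varepsilon_\beta x,\qquad a\beta s=i_\beta r+j_\beta+\varepsilon_\beta s .
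\end{equation}
If one of $b,d$ is an integer, call it $k$. Otherwise $i_b=i_d=1$; then we put $k=d-b\in\N$ and subtract the relations for $b$ from those for $d$. Either way, there are $j,\varepsilon\in\{-1,0,1\}$ with
$$ku\equiv jx,\qquad kv\equiv\varepsilon x,\qquad (ka-\varepsilon)s=j,$$
and $\varepsilon\ge0$ in the first case. As $ka>1$, we must have $j=1$.

Put $\theta=ka$. Then $\fr\theta=x$ and $\theta x\equiv\varepsilon x$, that is, $(\theta-\varepsilon)(\theta-\lfloor\theta\rfloor)\in\Z$. Since $\theta\notin\Z$, it is a quadratic algebraic integer with trace $\varepsilon+\lfloor\theta\rfloor$. Its conjugate $\theta'=\varepsilon-x$ lies in $(-2,1)$, and $\theta'>-1$ if one of $b,d$ is an integer.

If $\beta\in\{b,d\}$ is an integer, the preceding argument gives $\beta a\equiv x\equiv ka$. As $a$ is irrational, $\beta=k$. In particular, at least one $\beta\in\{b,d\}$ is not an integer. Any such $\beta$ equals $m-\theta'$ for some $m\in\Z$, and \eqref{eq:onejump} gives
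$$\frac{m\theta-\theta\theta'}{k}=a\beta=\lfloor a\rfloor\beta+u\beta\equiv(\lfloor a\rfloor+j_\beta)\theta .$$
By the irrationality of $\theta$, we get $m=k(\lfloor a\rfloor+j_\beta)$ and $k\mid\theta\theta'$. This is type (II).
\end{proof}

\begin{proposition}\label{prop:killed}
If $F(e_0)=0$ or $F(e_1)=0$, then $\#P\le1$.
\end{proposition}

\begin{proof}
Suppose that $n=\#P\ge2$. Denote the two symbols by $g$ and $x_0$, where $F(g)=0$. Then $P=\{x_1,\dots,x_n\}$ with $x_j=F^j(x_0)$. We also write $x_{-1}=g$, and put $s_j=\sigma(x_j)$ and $t_j=s_j+\dots+s_n$ for $j\ge0$, with $t_{n+1}=0$.

\emph{Step 1: preliminary estimates.} We have
\begin{equation}\label{eq:B2}
B>2\qquad\text{and}\qquad\sigma(g)\le Bs_0/2 .
\end{equation}
Indeed, if $g=e_1$, then $b\ge2$ is an integer, and \eqref{eq:balance} gives $B\ge2r$. If $g=e_0$, then either $a$ is an integer or $bu\in\N$. In both cases $B=b\lfloor a\rfloor+bu>2$, and $\sigma(g)=1\le s_0$.

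By \eqref{eq:balance}, $Bs_j$ equals $s_{j-1}+s_n$ if $F(x_n)=x_j$, and $s_{j-1}$ otherwise. Summation gives $Bt_j\le s_{j-1}+t_j$. Thus
\begin{equation}\label{eq:tail}
t_j\le\frac{s_{j-1}}{B-1}<s_{j-1}\le Bs_j\qquad(1\le j\le n).
\end{equation}

We shall also use twice the following observation:
\begin{equation}\label{eq:fixed}
\text{if } B=b+1 \text{ and } F(x)=x\in P, \text{ then } ax<1 \text{ and } x\ge1/b.
\end{equation}
To see this, rewrite $F(x)=x$ as $bx=b\lfloor ax\rfloor+\lfloor b\pi(x)\rfloor$. Since $0<x<1$, this forces $\lfloor ax\rfloor=0$ and $bx\in\N$.

\emph{Step 2: for $1\le j\le n$, the set $G^{-1}(x_j)$ contains some $x_i$ with $i\le j-2$.} Suppose that this fails for some $j$. The set $G^{-1}(x_j)$ has weight $Ds_j>s_{j-1}>t_j$, so it contains $x_{j-1}$. Then $F$ and $G$ take the same non-zero value at $x_{j-1}$, whence
\begin{equation}\label{eq:loop}
(d-b)\pi(x_{j-1})\in\N .
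\end{equation}
In particular $d-b\ge1$ and $\eta>1$. The rest of $G^{-1}(x_j)$ lies in $\{x_j,\dots,x_n\}$ and has weight $Ds_j-s_{j-1}\ge\eta s_j>s_j$. As $t_{j+1}<s_j$, it contains $x_j$ and at least one more point. Therefore $j<n$ and
\begin{equation}\label{eq:eta}
\eta\le t_j/s_j<2 .
\end{equation}

The set $\Omega$ has $n+2$ elements, and every point of $P$ has a $G$-preimage. Since $x_j$ has at least three, each $x_i\in P$ with $i\ne j$ has exactly one. Its weight is $Ds_i>s_{i-1}$, so it is one of $x_{-1},\dots,x_{i-2}$. For $i=j+1$ this preimage is not $x_{j-1}$. If $j\ge2$, it is not one of $x_0,\dots,x_{j-2}$ either, because $Ds_{j+1}<Ds_j\le t_{j-1}<s_{j-2}$. Hence $G(g)=x_{j+1}$. If $j\ge2$, this leaves no preimage for $x_1$, so $j=1$. If $n\ge3$, it then leaves no preimage for $x_3$. We conclude that
$$n=2,\qquad G(x_0)=G(x_1)=G(x_2)=x_1,\qquad G(g)=x_2 .$$

By \eqref{eq:eta} we have $a<2$, so $u=a-1$. If $x_0=e_0$, then \eqref{eq:loop} gives $\eta\ge a/u>2$, which is false. Thus $x_0=e_1$, $d-b=1$, $\eta=a$ and $bu\in\N$. Now \eqref{eq:eta}, \eqref{eq:tail} and $B=b+bu$ yield
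$$\frac1b\le u\le\frac{s_2}{s_1}\le\frac1{B-1}\le\frac1b .$$
Hence $B=b+1$ and $Bs_2=s_1+s_2$, which means that $F(x_2)=x_2$. Each of $F$ and $G$ therefore takes the same value at $x_1$ and $x_2$. As $d-b=1$, we get $\fr{ax_1}=\fr{ax_2}$. By \eqref{eq:fixed}, $ax_2<1$, and so
$$x_1\ge x_2+\frac1a\ge\frac1b+\frac b{b+1}>1 .$$
This contradiction completes Step 2.

\emph{Step 3: reduction to $n=2$.} By Step 2 and induction, $G(x_{j-2})=x_j$ for $1\le j\le n$. Consequently
$$Ds_2\ge s_0,\qquad Ds_1\le\sigma(g)+t_1,$$
and $t_1$ can be replaced by $t_2$ if $n\ge3$.

If $F(x_n)\ne x_2$, then $s_1=Bs_2$, so $Bs_0\le Ds_1<(B/2+1)s_0$. This contradicts $B>2$. Hence $F(x_n)=x_2$ and $s_0=Bs_1$. If $n\ge3$, then $s_n\le s_3=s_2/B$, so $s_1=Bs_2-s_n\ge(B-1/B)s_2$. Using $t_2<s_1$, we find
$$\Big(B-\frac1B\Big)s_0\le Ds_1<\Big(\frac B2+\frac1B\Big)s_0,$$
which again contradicts $B>2$. Thus $n=2$ and $s_1=(B-1)s_2$. Since $d/b=Ds_1/s_0$, we obtain
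\begin{equation}\label{eq:ratio}
B-1\le\frac db\le\frac{\sigma(g)}{s_0}+\frac1{B-1}.
\end{equation}

\emph{Step 4: the case $n=2$.} Suppose that $g=e_0$. Then $u\ne0$ because $G(g)\neq0$, and so $bu\in\N$. By \eqref{eq:ratio}, $B-1\le1+1/(B-1)<2$. From $B=b\lfloor a\rfloor+bu<3$ we get $B=b+1$, and then $b\le1+1/b=a$. This is incompatible with \eqref{eq:fixed} for $x=x_2$.

Suppose that $g=e_1$. By \eqref{eq:B2} and \eqref{eq:ratio}, $B-1\le B/2+1/(B-1)$, so $B\le3$. The integer $b$ is therefore $2$. As $x_1=\fr B\ne0$, we have $B<3$ and $x_1=B-2=2u$. The same inequalities give $B<d<B+2$, while $\fr d=G(e_1)=x_1$. Hence $d=B+1$. Finally, $x_2=G(e_0)\equiv du$ and $x_2=F(x_1)\equiv Bx_1$, so
$$2x_2\equiv2du=(B+1)x_1\equiv x_2+x_1 .$$
This gives $x_1=x_2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:cubic}
If $F(e_0)\ne0$ and $F(e_1)\ne0$, then $(a;b,d)$ is of type {\rm(III)}.
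\end{proposition}

\begin{proof}
Put $y=F(e_1)=\fr b$ and $z=F(e_0)=\fr{bu}$. Here $M>0$ and $F^{-1}(0)\subset P$, so \eqref{eq:mass} gives $\eta\le1$. In particular $d-b<1$. We first prove that $\eta=1$.

By \eqref{eq:balance}, for every $x\in[0,1)$,
$$Bh(x)=\sum_{t\in\Omega}\sigma(t)\big(\lfloor b\pi(t)\rfloor+\chi_{F(t)}(x)\big)=\sum_{t\in\Omega}\sigma(t)\,\#\{k\in\Z:0\le x+k<b\pi(t)\}.$$
Subtract this from the corresponding formula for $d$. Since $d-b<1$, the result is
\begin{equation}\label{eq:arcs}
\eta h(x)=\sigma(E_x),\qquad E_x=\big\{t\in\Omega:[b\pi(t),d\pi(t))\text{ meets }x+\Z\big\}.
\end{equation}
In the same way, $\eta=\sum_{t\in\Omega}\sigma(t)\big(\lfloor d\pi(t)\rfloor-\lfloor b\pi(t)\rfloor\big)$.

Suppose that $\eta<1$. The symbols $e_0,e_1$ have weight at least $1$, so $\lfloor d\pi(e_i)\rfloor=\lfloor b\pi(e_i)\rfloor$ for $i=0,1$. As $b\pi(e_i)\notin\Z$, neither symbol lies in $E_0$. Hence
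$$W:=\sigma(E_0)=\eta(1+M)\le M .$$
Let $x=\max(y,z)$. One of the two symbols lies in $E_x$, so $\eta h(x)\ge1$. Also $h(0)-h(x)\ge\sigma(\{y,z\})\ge(r+1)/B$. Therefore
\begin{equation}\label{eq:W}
W\ge1+\frac{\eta(r+1)}{B}>1 .
\end{equation}

Every $t\in E_0$ satisfies $\lfloor d\pi(t)\rfloor\ge1$. The second identity of \eqref{eq:balance} for $d$, and the inequality in \eqref{eq:mass}, now give
\begin{equation}\label{eq:D}
r+W\le D\le1+\frac{r+1}{M}.
\end{equation}
As $M\ge W>1$ and $r\ge1$, it follows that $WM\le r+1-(r-1)M\le2$. Thus $W\le\sqrt2$ and $1<M<2$. On the other hand, \eqref{eq:D} implies
$$\frac{r+1}{B}>\frac{(r+1)M}{M+r+1}\ge\frac{2M}{M+2}.$$
Inserting this and $\eta=W/(1+M)$ into \eqref{eq:W}, we get
$$W\ge1+\frac{2M}{(M+1)(M+2)}\,W\ge1+\frac W3,$$
where the last inequality holds because $(M-1)(M-2)\le0$. So $W\ge3/2>\sqrt2$, a contradiction.

We have shown that $\eta=1$, that is, $d=b+1/a$. By \eqref{eq:mass}, the map $F$ sends all of $P$ to $0$, and $G^{-1}(0)$ is empty. Hence $P=\{y,z\}$. Since $0<(d-b)\pi(e_i)<1$, we have $G(e_i)\ne F(e_i)$ for $i=0,1$. Therefore $y\ne z$ and
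$$z=G(e_1)\equiv y+\frac1a,\qquad y=G(e_0)\equiv z+\frac ua .$$
Adding these shows that $(1+u)/a$ is an integer, so $a=1+u<2$.

By \eqref{eq:balance}, we have $\sigma(y)=r/B$, $\sigma(z)=1/B$ and $r\le D\sigma(z)=1+1/B$. If $ay\ge1$, then \eqref{eq:r} would give $r\ge1+r/B>1+1/B$. Hence $ay<1$, and $F(y)=0$ says that $\ell:=By\in\N$. If $z=y+1/a-1$, then $az<1$ as well, so $Bz\in\N$ and $bu=B(y-z)\in\Z$. This contradicts $F(e_0)\ne0$. Thus $z=y+1/a$.

Put $m=\lfloor b\rfloor$ and $n=\lfloor bu\rfloor$. Then
$$b=m+\frac\ell B,\qquad B-b=bu=n+z=n+\frac{\ell+b}{B}.$$
Eliminating $b$ gives $B^3=(m+n)B^2+(m+2\ell)B+\ell$. From $z<1$ we get $\ell<B-b=n+z$, so $\ell\le n$. From $u<1$ we get $n+z<m+y$, so $n<m$. This is type (III) with $\theta=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $b\ne d$. If $(a;b,d)$ is exceptional, then Proposition \ref{prop:suff} gives $\mu_{(a,b)}=\mu_{(a,d)}$ and the number of jumps. Conversely, if these measures agree, then Propositions \ref{prop:small}, \ref{prop:killed} and \ref{prop:cubic} show that the triple is exceptional. By Lemma \ref{lem:product} and an exchange of the two levels, $\mu_{(\beta_0,\beta_1)}=\mu_{(\gamma_0,\gamma_1)}$ holds if and only if
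$$\mu_{(\beta_0,\beta_1)}=\mu_{(\beta_0,\gamma_1)}\qquad\text{and}\qquad\mu_{(\beta_1,\beta_0)}=\mu_{(\beta_1,\gamma_0)}.$$
These are conditions (i) and (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:all}}

The finiteness and the examples are supplied by the previous section. The passage from finite orbits to algebraic bases is known \cite{CCMP}, and we include the short argument.

\begin{proof}[Proof of Theorem \ref{thm:all}]
After a cyclic permutation we may assume that $\beta_{p-1}\ne\gamma_{p-1}$. By Lemma \ref{lem:product}, the bases $\bb$ and $\bb^{(p-1)}$ have the same measure. Proposition \ref{prop:finite} shows that $f_0$ is a step function with finitely many jumps. By \eqref{eq:transfer}, so is every $f_i$.

We use the notation of Proposition \ref{prop:jumps} for the base $\bb$. Put $\overline P=P\cup\{1\}$ and $\mathcal L=BL_{\beta_{p-1}}\cdots L_{\beta_0}$. By \eqref{eq:transfer}, each $\mathcal L\chi_x$ is a combination of functions $\chi_y$ with non-negative integer coefficients. Since $\mathcal Lh=Bh$, and $h$ is a positive combination of the $\chi_x$ with $x\in\overline P$, we can write
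$$\mathcal L\chi_x=\sum_{y\in\overline P}A_{xy}\chi_y\qquad(x\in\overline P)$$
for a non-negative integer matrix $A$. Integration gives $Bx=\sum_yA_{xy}\,y$.

The matrix $A$ is irreducible. Indeed, $\mathcal L\chi_1$ contains every $\chi_{F(e_j)}$, and $\mathcal L\chi_x$ contains $\chi_{F(x)}$ for $x\in P$, so every index can be reached from $1$. Conversely, start from any $\chi_x$. As long as $\chi_1$ does not appear, each application of \eqref{eq:transfer} multiplies the index by the current base. This cannot continue indefinitely, and once $\chi_1$ has appeared it persists.

By the Perron--Frobenius theorem, $B$ is a simple eigenvalue of $A$. It is thus an algebraic integer, and the eigenvector $(x)_{x\in\overline P}$, which has an entry equal to $1$, has all its entries in $\Q(B)$. Proposition \ref{prop:jumps}, applied to $\bb$ and to $\bg$, shows that $\fr{\beta_{p-1}}$ and $\fr{\gamma_{p-1}}$ lie in $P\cup\{0\}$. Hence $\beta_{p-1},\gamma_{p-1}\in\Q(B)$. Repeating the argument at the other levels gives the same conclusion for all entries.

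For the last assertion, apply Proposition \ref{prop:family} with $\ell=2$, $n_1=4$ and $n_i=2$ for $i\ge2$. All non-leading coefficients of \eqref{eq:poly} are then even, and its constant term is $-2$. By Eisenstein's criterion it is irreducible, so $B=a_1\cdots a_{p-1}b=\theta$ has degree $p+1$.
\end{proof}

\end{document}
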